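# A short proof of the worst-case bound for post-selection inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals that remain valid after arbitrary variable selection must be widened by a factor known as the PoSI constant. Berk, Brown, Buja, Zhang and Zhao bounded this factor by showing that the largest critical value generated by about $a^d$ unit vectors in $d$ dimensions is asymptotically $\sqrt{d(1-a^{-2})}$. Their proof rests on upper and lower estimates for spherical caps. We prove the bound and its sharpness without such estimates, by replacing lines with two-dimensional planes. Each plane carries an exactly uniform p-value in closed form, and the theorem reduces to the fact that the smallest of $N$ p-values is, in the worst case, of order $1/N$. We also give short proofs of the two asymptotic theorems of Berk et al. on special designs.

## 1. Introduction: The cost of inference after arbitrary selection.

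A data analyst who lets the response choose the regression model can still report valid confidence intervals, provided they are wide enough to cover all coefficients in all candidate models at once. This is the "PoSI" proposal of Berk et al. (2013). Its validity, their Theorem 4.1, is a one-line consequence of the definitions, as they point out. We recall that line below and claim no simplification of it. The mathematical work lies in determining how wide the intervals have to be. Their general answer is Theorem 6.3, which we take as the main theorem. It identifies the worst critical value among simultaneous inference problems of a given exponential size, and it implies that PoSI never needs more than $86.6\ldots\%$ of Scheffé's width asymptotically.

Our argument is in outline as follows. The theorem concerns the angle between a Gaussian vector and the nearest of many lines. The distribution function of the angle to one line is an incomplete Beta integral, and estimating it is the laborious part of the original proof. The distribution function of the angle to a *plane* is simply a power of the sine. Every line lies in a plane, and every plane is nearly exhausted by $d$ lines. As a factor $d$ is invisible on the exponential scale, we may solve the problem for planes instead.

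The use of a Bonferroni bound in one direction and a random configuration in the other goes back to Shannon (1959) and Wyner (1967). Berk et al. follow Wyner in this, and so do we. Zhang (2017) refines the Beta estimates to obtain uniform results and limit laws. Further bounds on PoSI constants are due to Bachoc, Blanchard and Neuvial (2018) and Bachoc, Leeb and Pötscher (2019). The exact law for planes is classical, being that of an $F$-statistic with two numerator degrees of freedom. In quantization theory it is used for complex lines by Mukkavilli et al. (2003) and Jindal (2006). The closest work is that of Dai, Liu and Rider (2008), who record the real case and apply volume and random coding bounds to families of subspaces. What we add is the passage from real lines to planes and back, which lets this one identity prove both halves of the theorem.

Section 2 fixes notation, and Section 3 contains the complete proof of the main theorem. Section 4 treats Theorems 6.1 and 6.2 of Berk et al., with proofs in the Appendix; nothing there is needed for the main theorem. Section 5 is a brief discussion.

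## 2. The PoSI constant and its Gaussian form.

### 2.1. Coverage after selection.

Let $\mathbf Y\sim\mathcal N(\boldsymbol\mu,\sigma^2\mathbf I_n)$, let $\mathbf X$ be a fixed $n\times p$ matrix of rank $d$, and fix $\alpha\in(0,1)$. A model $\mathrm M$ is a nonempty set of indices of linearly independent columns. For $j\in\mathrm M$, let $\mathbf l_{j\cdot\mathrm M}$ be the residual of $\mathbf X_j$ on the other columns in $\mathrm M$, scaled to unit length. The $t$-ratio of the $j$th coefficient in $\mathrm M$, centered at its target, is

$$t_{j\cdot\mathrm M}=\mathbf l_{j\cdot\mathrm M}^T(\mathbf Y-\boldsymbol\mu)/\hat\sigma,$$

where $\hat\sigma^2\sim\sigma^2\chi^2_r/r$ is independent of the least squares estimates. Given a collection $\mathcal M$ of models, the PoSI constant $K$ is the $(1-\alpha)$-quantile of the maximum of $|t_{j\cdot\mathrm M}|$ over all pairs $j\in\mathrm M\in\mathcal M$. A maximum over some pairs is at most the maximum over all of them, so every selection rule $\hat{\mathrm M}$ with values in $\mathcal M$ satisfies

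$$\mathbf P\Big[\max_{j\in\hat{\mathrm M}}|t_{j\cdot\hat{\mathrm M}}|\le K\Big]\ge1-\alpha .$$

This is Theorem 4.1 of Berk et al., with their proof.

### 2.2. Maxima of linear functions.

The asymptotic theorems concern known variance, $\hat\sigma=\sigma$. In an orthonormal basis of the column space of $\mathbf X$, the projection of $(\mathbf Y-\boldsymbol\mu)/\sigma$ becomes $\mathbf Z\sim\mathcal N(\mathbf 0,\mathbf I_d)$. For a nonempty finite set $\mathcal L$ of unit vectors in $\mathbb R^d$ put

$$T(\mathcal L)=\max_{\mathbf l\in\mathcal L}|\mathbf l^T\mathbf Z|,$$

and let $K(\mathcal L,\alpha)$ be the $(1-\alpha)$-quantile of $T(\mathcal L)$. Thus

$$K(\mathcal L,\alpha)\le x\quad\Longleftrightarrow\quad\mathbf P[T(\mathcal L)>x]\le\alpha .\tag{2.1}$$

Taking for $\mathcal L$ all the vectors $\mathbf l_{j\cdot\mathrm M}$ gives the PoSI constant $K(\mathbf X,\alpha)$ for unrestricted selection. Taking only those with a prescribed $j$ gives the "PoSI1" constant $K_{j\cdot}(\mathbf X,\alpha)$.

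## 3. The worst case by way of planes.

### 3.1. The p-value of a plane.

Let $d\ge3$ and $\nu=(d-2)/2$. A plane is a two-dimensional linear subspace $H\subset\mathbb R^d$, and $\mathbf Z_H$ denotes the orthogonal projection of $\mathbf Z$ onto it. Define

$$V(H)=\big(1-\|\mathbf Z_H\|^2/\|\mathbf Z\|^2\big)^{\nu}.$$

Equivalently, with the decreasing function $h(v)=(1-v^{1/\nu})^{1/2}$ on $[0,1]$,

$$\|\mathbf Z_H\|=h(V(H))\,\|\mathbf Z\| .\tag{3.1}$$

**Lemma 3.1** ("Exact p-value"). *For every plane $H$, the variable $V(H)$ is uniform on $(0,1)$.*

*Proof.* The variables $A=\|\mathbf Z_H\|^2\sim\chi^2_2$ and $B=\|\mathbf Z\|^2-A\sim\chi^2_{d-2}$ are independent, and $\mathbf P[A>x]=e^{-x/2}$. Since $V(H)=(1+A/B)^{-\nu}$, for every $\lambda>0$ we have

$$\mathbf P[V(H)<(1+\lambda)^{-\nu}]=\mathbf P[A>\lambda B]=\mathbf E\,e^{-\lambda B/2}=(1+\lambda)^{-\nu}.\qquad\square$$

In regression terms, $V(H)=(1-R^2)^\nu$ is the p-value of the $F$-test for two predictors spanning $H$.

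### 3.2. The bound and its attainment.

**Theorem 3.1** [Berk et al. (2013), Theorem 6.3]. *If $a_d^{1/d}\to a>1$, then*

$$\lim_{d\to\infty}\ \sup_{\mathcal L\subset S^{d-1},\ |\mathcal L|\le a_d}\frac{K(\mathcal L,\alpha)}{\sqrt d}=\rho,\qquad\text{where }\rho=\sqrt{1-a^{-2}} .$$

*Proof.* Let $N=\lfloor a_d/d\rfloor$, and take $d$ so large that $N\ge d\ge3$.

*From lines to planes.* Given $\mathcal L$ with $|\mathcal L|\le a_d$, place each $\mathbf l\in\mathcal L$ in a plane $H$, so that $|\mathbf l^T\mathbf Z|\le\|\mathbf Z_H\|$. By Lemma 3.1 and Bonferroni's inequality, the probability that any of these planes has $V(H)<1/(da_d)$ is at most $1/d$. Hence (3.1) gives

$$\mathbf P\big[T(\mathcal L)>u_d\|\mathbf Z\|\big]\le1/d,\qquad u_d=h\big(1/(da_d)\big).\tag{3.2}$$

*From planes to lines.* Draw planes $H_1,\dots,H_N$ uniformly at random, independently of each other and of $\mathbf Z$. Given $\mathbf Z$, the $V(H_i)$ are independent. By rotation invariance their conditional law does not depend on $\mathbf Z$, so it is uniform by Lemma 3.1. Therefore

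$$\mathbf P\Big[\min_iV(H_i)>d/N\Big]=(1-d/N)^N\le e^{-d}\le1/d .$$

Fix planes for which this probability, taken over $\mathbf Z$ alone, is at most $1/d$. Inscribe a regular $d$-gon in the unit circle of each, and let $\mathcal L^*$ be the set of all vertices, so that $|\mathcal L^*|\le dN\le a_d$. Every direction in $H_i$ is within angle $\pi/d$ of a vertex in $H_i$, so $T(\mathcal L^*)\ge\cos(\pi/d)\max_i\|\mathbf Z_{H_i}\|$. Hence (3.1) gives

$$\mathbf P\big[T(\mathcal L^*)<w_d\|\mathbf Z\|\big]\le1/d,\qquad w_d=\cos(\pi/d)\,h(d/N).\tag{3.3}$$

*The limit.* Both $(da_d)^{1/\nu}$ and $(N/d)^{1/\nu}$ tend to $a^2$, so $u_d$ and $w_d$ tend to $\rho$. Also $\|\mathbf Z\|/\sqrt d\to1$ in probability. For $x>\rho$, (3.2) thus gives $\mathbf P[T(\mathcal L)>x\sqrt d]\to0$ uniformly in $\mathcal L$. For $x<\rho$, (3.3) gives $\mathbf P[T(\mathcal L^*)>x\sqrt d]\to1$. Now apply (2.1). $\square$

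A design with $p$ columns has at most $p2^{p-1}$ pairs $j\in\mathrm M$, so the case $a=2$ yields the following.

**Corollary 3.1** [Berk et al. (2013), Corollary 6.1]. *For designs of full column rank $p$,*

$$\limsup_{p\to\infty}\ \sup_{\mathbf X}\frac{K(\mathbf X,\alpha)}{\sqrt p}\le\frac{\sqrt3}{2}.$$

### 3.3. Comparison with earlier proofs.

The only distributional facts used above are the independence of orthogonal Gaussian components, the exponential tail of $\chi^2_2$, the Laplace transform of $\chi^2_{d-2}$ and the law of large numbers. The other routes known to us need more:

- Berk et al. use the Beta density of a squared spherical coordinate, two bounds on its tail integral and two quoted inequalities for ratios of Gamma functions. Zhang (2017) also works from this Beta law.
- One can substitute geometric cap inequalities, such as those of Böröczky and Wintsche (2003), or the familiar comparisons with cones and cylinders. The cap must then still be estimated from each side, using formulas for volumes or surface areas.
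- One can appeal to Gaussian rate-distortion theory [Shannon (1959)], but the difficulty then lies in the coding theorem and its strong converse.

The original proof also shows that independent uniform vectors attain the bound, and this is easily recovered. A plane has $V(H)\le d/N$ with probability $d/N$, and on that event one of its $d$ vertices satisfies $|\mathbf l^T\mathbf Z|\ge w_d\|\mathbf Z\|$. By symmetry, any single unit vector satisfies this inequality with probability at least $1/N$. Conditioning on $\mathbf Z$ as before, $dN$ or more independent uniform vectors all fail it with probability at most $(1-1/N)^{dN}\le e^{-d}$.

## 4. Two examples revisited.

In this section $d=p$, the $\mathbf e_k$ are the coordinate vectors, $\mathbf 1_S=\sum_{k\in S}\mathbf e_k$, and $\mathbf 1$ is the vector of ones. We write $\phi$ and $\Phi$ for the standard normal density and distribution function.

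### 4.1. Example 1: Equal angles between all predictors.

Consider the exchangeable designs $\mathbf X(b)=\mathbf I_p+b\mathbf 1\mathbf 1^T$ with $b>-1/p$.

**Theorem 4.1** [Berk et al. (2013), Theorem 6.1].

$$\lim_{p\to\infty}\ \sup_{b>-1/p}\frac{K(\mathbf X(b),\alpha)}{\sqrt{2\log p}}=2 .$$

See Appendix A.1. For the upper bound, Berk et al. solve for the adjusted predictors when $b\ge0$ and handle $b<0$ through a duality theorem. A sign argument treats all $b$ at once and needs neither step. For the lower bound we keep their choice of models.

### 4.2. Example 2: One predictor with orthogonal controls.

For $c^2<1/(p-1)$, let $\mathbf X[c]$ have columns $\mathbf e_1,\dots,\mathbf e_{p-1}$ and $(c,\dots,c,\sqrt{1-(p-1)c^2})^T$.

**Theorem 4.2** [Berk et al. (2013), Theorem 6.2].

$$\lim_{p\to\infty}\ \sup_{c^2<1/(p-1)}\frac{K_{p\cdot}(\mathbf X[c],\alpha)}{\sqrt p}=\gamma,\qquad\text{where }\gamma=\sup_{\tau\in\mathbb R}\frac{\phi(\tau)}{\sqrt{\Phi(-\tau)}}=0.6363\ldots .$$

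See Appendix A.2. As in the original proof, the problem reduces to a maximum of standardized subset sums. Berk et al. evaluate it through order statistics, quantile approximations and Riemann sums. We complete a square, which leaves a one-parameter family of i.i.d. sums. The resulting criterion is that of two-means clustering with one center held at zero, and treating it by a uniform law of large numbers is in the spirit of Pollard (1981).

## 5. Summary and discussion.

The constant $\sqrt{1-a^{-2}}$ has a direct statistical reading. Among roughly $a^d$ null regressions on two predictors, the smallest p-value $(1-R^2)^{(d-2)/2}$ is at worst about $a^{-d}$, so the largest $R^2$ is about $1-a^{-2}$. Exchanging two predictors for one changes the count only by a factor $d$.

The argument has two limitations:

- The set $\mathcal L^*$ is not shown to arise from a design matrix. We therefore do not settle the question of Berk et al. whether $\sqrt3/2$ is attained in Corollary 3.1.
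- The factors of $d$ that we give away matter at finer scales. Limit laws for the maximum call for sharper estimates such as those of Zhang (2017).

## Appendix: Proofs for the examples

### A.1. Proof of Theorem 4.1.

Write $T_b$ for the maximum of $|\mathbf l_{j\cdot\mathrm M}^T\mathbf Z|$ over all $j\in\mathrm M$ in the design $\mathbf X(b)$.

*Upper bound.* Let $\mathbf v=\pm\mathbf l_{j\cdot\mathrm M}$, with the sign chosen so that $s=\mathbf 1^T\mathbf v\ge0$. The vector $\mathbf v$ is orthogonal to $\mathbf e_k+b\mathbf 1$ for $k\in\mathrm M\setminus\{j\}$. It also has the form $\mathbf y+b(\mathbf 1^T\mathbf y)\mathbf 1$ with $\mathbf y$ supported on $\mathrm M$, whence $s=(1+pb)\mathbf 1^T\mathbf y$. These two facts give

$$v_k=-bs\quad(k\in\mathrm M\setminus\{j\}),\qquad v_k=\frac{bs}{1+pb}\quad(k\notin\mathrm M).\tag{A.1}$$

Let $\kappa=\max\{-bs,\ bs/(1+pb)\}$. Since $1+pb>0$, we have $0\le\kappa\le s/p\le1/\sqrt p$. The vector $\mathbf v-\kappa\mathbf 1$ has nonnegative sum, its $j$th entry is at most $1$, and its other entries are nonpositive. Its $\ell_1$-norm is therefore at most $2$. Consequently, for all $b$,

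$$T_b\le2\|\mathbf Z\|_\infty+|\mathbf 1^T\mathbf Z|/\sqrt p .$$

The last term is the modulus of a standard normal variable, and for $\eta>1$ we have $\mathbf P[\|\mathbf Z\|_\infty>\eta\sqrt{2\log p}]\le2p^{1-\eta^2}\to0$. By (2.1), the upper limit is at most $2$.

*Lower bound.* Fix $m\ge2$, take $|\mathrm M|=m$, and let $b\to\infty$ with $p$ fixed. The first part of (A.1) gives $bs\le1$. Hence $s\to0$, and $v_k\to0$ for $k\notin\mathrm M$. Every limit point of $\mathbf v$ is thus a unit vector with sum zero, supported on $\mathrm M$ and constant on $\mathrm M\setminus\{j\}$. This determines it up to sign, and

$$|\mathbf v^T\mathbf Z|\to\sqrt{1-1/m}\ \Big|Z_j-\frac1{m-1}\sum_{k\in\mathrm M\setminus\{j\}}Z_k\Big| .$$

Let $\tau=\eta\sqrt{2\log p}$ with $0<\eta<1$. Then $p\,\Phi(-\tau)\ge p\,\phi(\tau+1)\to\infty$. So, with probability tending to one as $p\to\infty$, some coordinate of $\mathbf Z$ exceeds $\tau$ and at least $m-1$ others lie below $-\tau$. On that event $\liminf_{b\to\infty}T_b>2\tau\sqrt{1-1/m}$. Fatou's lemma and (2.1) give

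$$\sup_bK(\mathbf X(b),\alpha)>2\eta\sqrt{1-1/m}\,\sqrt{2\log p}$$

for all large $p$. Finally let $m\to\infty$ and $\eta\uparrow1$. $\square$

### A.2. Proof of Theorem 4.2.

Put $q=p-1$, write $T_c=\max_{\mathrm M\ni p}|\mathbf l_{p\cdot\mathrm M}^T\mathbf Z|$, and let

$$W=\max_{\varnothing\ne S\subset\{1,\dots,q\}}|\mathbf 1_S^T\mathbf Z|/\sqrt{|S|}.$$

For $\mathrm M\ni p$ and $S=\{1,\dots,q\}\setminus\mathrm M$, the unit vector $\mathbf l_{p\cdot\mathrm M}$ is proportional to $c\mathbf 1_S+\sqrt{1-qc^2}\,\mathbf e_p$. Hence $T_c\le W+|Z_p|$ for all $c$, and $\liminf T_c\ge W$ as $c^2\uparrow1/q$. By (2.1) and Fatou's lemma it suffices to show that $W^2/q\to\gamma^2$ in probability.

Completing the square and exchanging the two maximizations gives

$$W^2=\max_S\ \sup_{\theta\in\mathbb R}\sum_{k\in S}(2\theta Z_k-\theta^2)=\sup_{\theta\in\mathbb R}\sum_{k=1}^qf_\theta(Z_k),\qquad f_\theta(z)=(2\theta z-\theta^2)_+ .$$

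Here the empty set may be admitted, as it contributes zero.

The function $\theta\mapsto f_\theta(z)$ vanishes unless $\theta$ lies between $0$ and $2z$. It is bounded by $z^2$ and is $2|z|$-Lipschitz. Fix an integer $J\ge1$. For each $\theta$ there is a point $\theta'$ of the finite grid $\{i/J:\ i\in\mathbb Z,\ |i|\le J^2\}$ such that

$$f_\theta(z)\le f_{\theta'}(z)+2(|z|+|z|^3)/J\qquad\text{for all }z .$$

For $|\theta|\le J$ this follows from the Lipschitz bound. For $|\theta|>J$ it holds because $f_\theta(z)\le z^2\,1\{2|z|>J\}\le2|z|^3/J$.

Apply the law of large numbers at the grid points and to the error term, and then let $J\to\infty$. This bounds $W^2/q$ asymptotically from above by $\sup_\theta\mathbf Ef_\theta(Z_1)$. The law of large numbers at each fixed $\theta$ gives the matching lower bound.

It remains to evaluate the supremum. By symmetry we may take $\theta>0$, and then $2\theta z-\theta^2$ is positive exactly on a right half-line. Therefore

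$$\sup_{\theta}\mathbf Ef_\theta(Z_1)=\sup_{\theta>0}\ \sup_\tau\big\{2\theta\phi(\tau)-\theta^2\Phi(-\tau)\big\}=\sup_\tau\frac{\phi(\tau)^2}{\Phi(-\tau)}=\gamma^2 .\qquad\square$$
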